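\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb,a4wide}
\usepackage{hyperref}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\ed}{ed}
\DeclareMathOperator{\wdp}{wd}
\newcommand{\BF}{{\mathbb{F}}}
\newcommand{\BZ}{{\mathbb{Z}}}
\newcommand{\Cinf}{{\mathbb{C}_\infty}}
\newcommand{\Af}{{\mathbb{A}^{\rm f}_F}}
\newcommand{\Fp}{{\mathfrak{p}}}
\let\phi\varphi
\let\le\leqslant
\let\ge\geqslant

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\newenvironment{Proof}{\noindent{\bf Proof.}\ }{\hspace*{\fill}$\square$\par\medskip}

\begin{document}

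\title{The essential dimension of congruence covers\\ of Drinfeld modular varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a congruence cover of a Drinfeld modular variety of rank $r$ which adds level structure at a new prime has essential dimension $r-1$. Thus it is not birationally the pullback of any cover of smaller dimension. This holds for every coefficient ring and every rank, and it remains true after adjoining arbitrary radicals. The proof rests on a lower bound for essential dimension in characteristic $p$ that uses only wild ramification. The same bound shows that $\GL_r(\BF_2)$ has essential dimension $r-1$ in characteristic~$2$.
\end{abstract}

\tableofcontents

\section*{Introduction}

The \emph{essential dimension} of a finite cover $X'\to X$ is the least dimension of a cover from which it can be obtained by pullback under a rational map. The cover is called \emph{incompressible} if this number equals $\dim X$. The notion is due to Buhler and Reichstein \cite{BR}. It makes precise a question of Kronecker and Klein: to how few parameters can an algebraic equation, such as a modular equation, be reduced?

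For congruence covers of Shimura varieties this question was taken up by Farb, Kisin and Wolfson \cite{FKW1}. They proved that the cover given by the $\ell$-torsion points of the general principally polarised abelian variety is incompressible, together with many generalisations. Further cases are due to Brosnan and Fakhruddin \cite{BrF}, to Fakhruddin and Saini \cite{FS}, and again to Farb, Kisin and Wolfson \cite{FKW2}. Here we consider the corresponding problem for Drinfeld modular varieties, of which we know no earlier treatment.

The work closest to ours is \cite{BrF}. There the unipotent monodromy at the boundary of a Shimura variety provides a large elementary abelian $\ell$-group with a smooth fixed point, and its rank bounds the essential dimension from below by the method of Reichstein and Youssin \cite{RY}. At the boundary of a Drinfeld modular variety the unipotent monodromy is a $p$-group, where $p$ is the characteristic of the base field, and this argument breaks down. Indeed, every elementary abelian $p$-group has essential dimension $\le1$. What is more, the methods just mentioned bound the essential dimension \emph{at a prime}, and Reichstein and Vistoli \cite{RV} have shown that in characteristic $p$ the essential dimension at $p$ of every finite group is $\le1$.

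\medskip
Our main result, Theorem \ref{Main}, says that the covers are incompressible nevertheless. Consider open subgroups $K'<K<\GL_r(\hat A)$ and a prime $\Fp$ such that $K$ contains $\GL_r(A_\Fp)$, while $K'$ does not contain $\SL_r(A_\Fp)$. Then every geometric component of the Drinfeld modular variety of level $K'$ has essential dimension $r-1$ over its image in level~$K$. This applies to the cover given by the $\Fp$-torsion points and to the cover given by the cyclic $\Fp$-isogenies, over any base level prime to~$\Fp$. Moreover, the number $r-1$ cannot be lowered by adjoining radicals.

In place of the size of the wild inertia groups we use their position within the monodromy group. The $p$-elements of any inertia group form a normal $p$-subgroup of the decomposition group. A Drinfeld module of rank $r$ can be degenerated in $r-1$ steps, the rank dropping by one each time, and the inertia that appears in each step lies in no normal $p$-subgroup of the preceding decomposition group. So no compression can merge two of the steps. Comparing inertia groups before and after a compression is an idea from \cite[\S5]{BR}, where the inertia is tame and one exploits that it is central.

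Some hypothesis on the levels is needed, because certain congruence covers are elementary abelian $p$-covers. We do not determine the essential dimension of all covers which only deepen the level at primes already occurring in it: see Remark \ref{OldPrimes}.

\subsubsection*{Outline of this paper}

In Section \ref{Sec:WD} we attach to any finite Galois representation in characteristic $p$ an invariant called its wild depth, which is defined through chains of valuations. Theorem \ref{Bound} shows that it is a lower bound for the essential dimension. We then study how it behaves under field extensions and quotients.

In Section \ref{Sec:Mon} we collect what we need about Drinfeld modular varieties, above all the geometric monodromy group of the universal family.

In Section \ref{Sec:Deg} we use Tate uniformisation to build a Drinfeld module of rank $r$ from the generic one of rank $r-1$, keeping the auxiliary level structure rational while forcing the $\Fp$-torsion to ramify. By induction this yields the wild depth of the generic $\Fp$-torsion in Proposition \ref{Depth}. The main theorem is deduced from it in Section \ref{Sec:Inc}.

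Section \ref{Sec:Fin} applies the same bound to abstract finite groups. In particular it shows that Theorem \ref{Main} cannot in general be proved one prime at a time.

\section{Essential dimension and wild depth}
\label{Sec:WD}

Throughout we fix an algebraically closed field $k$ of characteristic $p>0$. In this section all fields and all valuation rings are understood to contain~$k$.

For any field $E$ we choose an algebraic closure $\bar E$ and set $G_E:=\Aut(\bar E/E)$. By a \emph{representation over $E$} we mean a continuous homomorphism $\rho$ from $G_E$ to a finite group. For any field extension $L/E$ we choose an embedding $\bar E\subset\bar L$ and let $\rho_L$ denote the composite of $\rho$ with the restriction map $G_L\to G_E$. Another embedding only conjugates~$\rho_L$.

\begin{Def}\label{EdDef}
A representation $\rho$ over $E$ \emph{descends} to a subfield $E_0\subset E$ if it is trivial on the kernel of the restriction map $G_E\to G_{E_0}$. The \emph{essential dimension} $\ed(\rho)$ is the minimum of $\trdeg_k E_0$ over all such subfields.
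\end{Def}

This agrees with the usual definition from \cite{BR} and \cite{BeF}. Namely, a representation of the form $(\rho_0)_E$ for a representation $\rho_0$ over $E_0$ descends to~$E_0$. Conversely, if $\rho$ descends to~$E_0$, it factors through the image of $G_E$ in $G_{E_0}$. This image is $G_{E_1}$ for the separable closure $E_1$ of $E_0$ in~$E$, which has the same transcendence degree as~$E_0$.

For a finite separable surjective morphism $X'\to X$ of irreducible varieties over~$k$, we let $\rho_{X'/X}$ denote the permutation representation of $G_{k(X)}$ on the geometric generic fiber. The essential dimension of the cover is that of $\rho_{X'/X}$.

\medskip
Next consider any valuation ring $R$ of~$\bar E$. Its \emph{decomposition group} $D(R)$ is its stabiliser in~$G_E$, and its \emph{inertia group} $I(R)$ is the kernel of the action of $D(R)$ on the residue field. We need the following standard facts, for which see \cite[Chs.\,3 and 5]{EP}:
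\begin{itemize}
\item[(V1)] For valuation rings $R'\subset R$ of $\bar E$ we have $D(R')\subset D(R)$.
\item[(V2)] The group $I(R)$ has a unique Sylow pro-$p$-subgroup.
\item[(V3)] Any chain of valuation rings $\bar E=R_0\supsetneqq\ldots\supsetneqq R_n$ satisfies $n\le\trdeg_kE$.
\item[(V4)] For any finite Galois extension $E'/E$, every finite chain of valuation rings of $E'$ extends to one of~$\bar E$. The images of $D(R)$ and $I(R)$ in the Galois group of $E'/E$ are the decomposition and inertia groups of $R\cap E'$.
\end{itemize}

A \emph{$p$-element} of a finite group $H$ is an element whose order is a power of~$p$. Under any surjection of finite groups, $p$-elements lift to $p$-elements. The largest normal $p$-subgroup of $H$ is denoted $O_p(H)$; it is the intersection of all Sylow $p$-subgroups.

\begin{Lem}\label{Op}
For any finite group $H$ we have:
\begin{itemize}
\item[(a)] Any subgroup $H'<H$ satisfies $H'\cap O_p(H)\subset O_p(H')$. If $H'$ contains all $p$-elements of~$H$, then $O_p(H')=O_p(H)$.
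\item[(b)] Any surjection $\pi\colon H\to H''$ satisfies $\pi(O_p(H))\subset O_p(H'')$. If its kernel is central of order prime to~$p$, then every $p$-element $h\in H$ with $\pi(h)\in O_p(H'')$ lies in $O_p(H)$.
\item[(c)] If $H=\SL_m(\BF)$ for a finite field $\BF$ of characteristic $p$ and $m\ge1$, then $O_p(H)=1$.
\end{itemize}
\end{Lem}

\begin{Proof}
The inclusions in (a) and (b) hold because the left hand sides are normal $p$-subgroups. If $H'$ contains all $p$-elements, it has the same Sylow $p$-subgroups as~$H$, which finishes~(a). In (b), for any Sylow $p$-subgroup $P<H$ we have $\pi(h)\in\pi(P)$. Thus $h$ lies in $P\times\Ker(\pi)$ and therefore in~$P$. In (c) the vectors in $\BF^m$ fixed by $O_p(H)$ form a non-zero $H$-invariant subspace, which must be all of~$\BF^m$.
\end{Proof}

\begin{Def}\label{ChainDef}
A \emph{wild chain of length $n\ge0$} for a representation $\rho$ over $E$ is a sequence of valuation rings $\bar E=R_0\supset R_1\supset\ldots\supset R_n$ such that:
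\begin{itemize}
\item[(a)] If $n\ge1$, the group $\rho(I(R_1))$ contains a non-trivial $p$-element.
\item[(b)] For each $1\le i<n$, the group $\rho(I(R_{i+1}))$ contains a $p$-element that does not lie in $O_p(\rho(D(R_i)))$.
\end{itemize}
The \emph{wild depth} $\wdp(\rho)$ is the supremum of the lengths of all wild chains for~$\rho$.
\end{Def}

Observe that the element in (b) lies in $\rho(D(R_i))$ by (V1).

\begin{Thm}\label{Bound}
Every representation $\rho$ satisfies $\ed(\rho)\ge\wdp(\rho)$.
\end{Thm}

\begin{Proof}
Suppose that $\rho$ descends to~$E_0$. Let $\Delta$ be the image of $G_E$ in $G_{E_0}$ and $\rho_0$ the homomorphism on $\Delta$ induced by~$\rho$. Take any wild chain $R_0\supset\ldots\supset R_n$ and set $S_i:=R_i\cap\bar E_0$. By (V3) it suffices to prove that $S_i\not=S_{i+1}$ for each $0\le i<n$.

So suppose that $S_i=S_{i+1}$, and let $J$ be the intersection of $\Delta$ with the inertia group of this ring. Restriction to $\bar E_0$ maps $I(R_{i+1})$ into~$J$, so that
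$$\rho(I(R_{i+1}))\ \subset\ \rho_0(J).$$
If $i=0$, we have $S_i=\bar E_0$ and hence $J=1$, contradicting Definition \ref{ChainDef} (a).

If $i\ge1$, we use that by (V2) the finite group $\rho_0(J)$ has a unique Sylow $p$-subgroup~$Q$. The image of $D(R_i)$ in $\Delta$ stabilises $S_i$ and therefore normalises~$J$. Thus $\rho(D(R_i))$ normalises~$Q$, and so $Q\cap\rho(D(R_i))$ is a normal $p$-subgroup of $\rho(D(R_i))$. By the displayed inclusion and (V1), this subgroup contains every $p$-element of $\rho(I(R_{i+1}))$. That contradicts Definition \ref{ChainDef} (b).
\end{Proof}

We call an intermediate field $E\subset L\subset\bar E$ a \emph{$p'$-extension} of $E$ if $G_L$ contains all pro-$p$-subgroups of~$G_E$. Galois extensions of degree prime to $p$ and purely inseparable extensions have this property, and it is preserved in towers and composita. As $k$ contains all roots of unity, every extension obtained by successively adjoining radicals is therefore a $p'$-extension.

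\begin{Prop}\label{Func}
Consider any representation $\rho$ over~$E$.
\begin{itemize}
\item[(a)] For any field extension $L/E$ we have $\wdp(\rho_L)\le\wdp(\rho)$.
\item[(b)] For any $p'$-extension $L/E$ we have $\wdp(\rho_L)=\wdp(\rho)$.
\item[(c)] For any representation $\rho'$ over $E$ with $\Ker(\rho)\subset\Ker(\rho')$ we have $\wdp(\rho')\le\wdp(\rho)$.
\item[(d)] Equality holds in (c) if the kernel of the induced map $\rho(G_E)\to\rho'(G_E)$ is central of order prime to~$p$.
\end{itemize}
\end{Prop}

\begin{Proof}
For any valuation ring $R$ of~$\bar L$, restriction maps $D(R)$ and $I(R)$ into $D(R\cap\bar E)$ and $I(R\cap\bar E)$. By the first part of Lemma \ref{Op} (a), intersecting a wild chain for $\rho_L$ with $\bar E$ therefore yields one for~$\rho$. This proves~(a).

In (b), the decomposition and inertia groups over $L$ are the intersections of those over $E$ with~$G_L$. For any closed subgroup $H<G_E$, every $p$-element of $\rho(H)$ lies in the image of a Sylow pro-$p$-subgroup of~$H$, and hence in $\rho(H\cap G_L)$. By the second part of Lemma \ref{Op} (a), any wild chain for $\rho$ is thus also one for~$\rho_L$.

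In (c) we have compatible surjections $\rho(H)\to\rho'(H)$ for all closed subgroups $H<G_E$. Lifting $p$-elements and using the first part of Lemma \ref{Op} (b), we see that any wild chain for $\rho'$ is one for~$\rho$. In the situation of (d) the converse follows from the second part of that lemma, since non-trivial $p$-elements then have non-trivial image.
\end{Proof}

Finally we describe how the wild depth grows in a degeneration. Consider a Laurent series field $L=E((u))$. The ring $E[[u]]$ extends to a unique valuation ring of~$\bar L$. The subfield $\bar E$ maps isomorphically to its residue field; hence its inertia group $I_L$ is the kernel of the surjective restriction map $G_L\to G_E$.

\begin{Prop}\label{Step}
Let $\rho^\flat$ be a representation over $E$ and $\rho$ a representation over $L=E((u))$. Assume that
\begin{itemize}
\item[(a)] $\Ker(\rho)\subset\Ker(\rho^\flat_L)$,
\item[(b)] $O_p(\rho^\flat(G_E))=1$, and
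\item[(c)] $\rho(I_L)$ contains a non-trivial $p$-element.
\end{itemize}
Then $\wdp(\rho)\ge\wdp(\rho^\flat)+1$.
\end{Prop}

\begin{Proof}
Take a wild chain $\bar E=R^\flat_0\supset\ldots\supset R^\flat_n$ for~$\rho^\flat$. Set $R_0:=\bar L$, let $R_1$ be the valuation ring extending $E[[u]]$, and for each $1\le j\le n$ let $R_{j+1}\subset R_1$ be the inverse image of $R^\flat_j$ under the residue map. For all $0\le j\le n$ the ring $R_{j+1}$ is then a valuation ring with the same residue field as~$R^\flat_j$. Moreover, $D(R_{j+1})$ and $I(R_{j+1})$ are the inverse images in $G_L$ of $D(R^\flat_j)$ and $I(R^\flat_j)$.

We claim that $R_0\supset\ldots\supset R_{n+1}$ is a wild chain for~$\rho$. Condition \ref{ChainDef} (a) is our assumption~(c). Next, for each $0\le j<n$ there is a $p$-element of $\rho^\flat(I(R^\flat_{j+1}))$ outside $O_p(\rho^\flat(D(R^\flat_j)))$. For $j\ge1$ this is condition \ref{ChainDef} (b), and for $j=0$ it follows from condition \ref{ChainDef} (a) and assumption~(b). By assumption (a) we have compatible surjections
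$$\rho(I(R_{j+2}))\to\rho^\flat(I(R^\flat_{j+1}))
\qquad\text{and}\qquad
\rho(D(R_{j+1}))\to\rho^\flat(D(R^\flat_j)).$$
Lifting the element yields a $p$-element of $\rho(I(R_{j+2}))$, which by Lemma \ref{Op} (b) lies outside $O_p(\rho(D(R_{j+1})))$. This proves the claim.
\end{Proof}

\section{Monodromy of the universal family}
\label{Sec:Mon}

Let $F$ be a global function field of characteristic $p$ with field of constants~$\BF_q$. Fix a place $\infty$ of~$F$, and let $A$ be the ring of elements that are regular outside~$\infty$. We write $\hat A=\prod_\Fp A_\Fp$ for its profinite completion and $\Af$ for the ring of finite ad\`eles, and we abbreviate $\BF_\Fp:=A/\Fp$. Until the end of Section \ref{Sec:Inc} we assume that $k$ contains~$F$. All Drinfeld modules therefore have generic characteristic.

For any Drinfeld $A$-module $\phi$ of rank $r\ge1$ over a field $E\supset k$ and any non-zero ideal $N\subset A$, the group $\phi[N]$ of $N$-torsion points over $\bar E$ is a free $A/N$-module of rank~$r$. The ad\`elic Tate module $T(\phi)=\prod_\Fp T_\Fp(\phi)$ is a free $\hat A$-module of rank~$r$. For any maximal ideal $\Fp$ the Galois action on $\phi[\Fp]$ defines a representation
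$$\rho_{\phi,\Fp}\colon\ G_E\longrightarrow\Aut_A(\phi[\Fp])\ \cong\ \GL_r(\BF_\Fp).$$

For any open subgroup $K<\GL_r(\hat A)$ we denote by $M^r_{A,K}$ the Drinfeld modular variety of level $K$ over~$F$, and by $M^r_K$ its base change to~$k$. The principal congruence subgroup of level $N$ is denoted $K(N)$, where from now on $N$ is always a non-zero proper ideal. We use the following facts. They go back to Drinfeld \cite[\S\S5--6]{Drinfeld}; for the form needed here see Pink \cite[\S1]{Pink} and Basson, Breuer and Pink \cite[\S8]{BBP}.
\begin{itemize}
\item[(M1)] The variety $M^r_{A,K(N)}$ is smooth and integral of dimension $r-1$. It is the fine moduli space of Drinfeld $A$-modules of rank $r$ with a full level $N$ structure.
\item[(M2)] For any $K\supset K(N)$ the variety $M^r_{A,K}$ is the quotient of $M^r_{A,K(N)}$ by $K/K(N)$. Its points over an algebraically closed field are thus the isomorphism classes of pairs $(\phi,\mu K)$ for isomorphisms $\mu\colon\hat A^r\to T(\phi)$.
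\item[(M3)] Over the completion $\Cinf$ of an algebraic closure of $F_\infty$ there is an isomorphism
$$M^r_{A,K}(\Cinf)\ \cong\ \GL_r(F)\bigm\backslash\bigl(\Omega^r\times\GL_r(\Af)/K\bigr),$$
compatible with change of level, where $\Omega^r$ is the Drinfeld period domain. The connected components are the quotients $\Gamma_g\backslash\Omega^r$ for $g\in\GL_r(\Af)$ and $\Gamma_g:=\GL_r(F)\cap gKg^{-1}$.
\end{itemize}
The conventions in the literature differ by the automorphism $g\mapsto(g^T)^{-1}$, which affects none of our statements. Since $M^r_K$ is normal, its connected components are irreducible, and we simply call them \emph{components}.

\medskip
Now consider any component of $M^r_{K(N)}$. Let $E$ be its function field and $\phi$ the universal Drinfeld module over~$E$. We call $\phi$ a \emph{generic Drinfeld module of rank $r$ and level~$N$}. Choose an isomorphism $\mu\colon\hat A^r\to T(\phi)$ which induces the universal level structure. Then the Galois action defines a continuous homomorphism
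$$\hat\rho\colon\ G_E\longrightarrow K(N),\quad \sigma\mapsto\mu^{-1}\circ\sigma\circ\mu.$$
The following statements are well known, and we include the short proofs.

\begin{Prop}\label{Monodromy}
For any generic Drinfeld module $\phi$ of rank $r$ and level $N$ we have:
\begin{itemize}
\item[(a)] The image of $\hat\rho$ is $K(N)\cap\SL_r(\hat A)$.
\item[(b)] For any prime $\Fp\nmid N$ the image of $\rho_{\phi,\Fp}$ is $\SL_r(\BF_\Fp)$.
\item[(c)] The automorphism group of $\phi$ over $\bar E$ is~$\BF_q^\times$.
\end{itemize}
\end{Prop}

\begin{Proof}
For any non-zero ideal $N'\subset N$, the image of $\hat\rho$ in $K(N)/K(N')$ is the stabiliser of a component of $M^r_{K(N')}$ above the given one. All components are already defined over the algebraic closure of~$F$, so we can compute this stabiliser over~$\Cinf$. By (M3) it is the image of $g^{-1}\Gamma_gg$ for some $g\in\GL_r(\Af)$, where $\Gamma_g=\GL_r(F)\cap gK(N)g^{-1}$. The determinant of any element of $\Gamma_g$ lies in $A^\times=\BF_q^\times$ and is congruent to $1$ modulo~$N$; hence it equals~$1$. Thus
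$$g^{-1}\Gamma_gg\ =\ g^{-1}\SL_r(F)g\cap K(N).$$
By strong approximation $\SL_r(F)$ is dense in $\SL_r(\Af)$, so this group is dense in $K(N)\cap\SL_r(\hat A)$. Varying $N'$ proves (a), and (b) is a direct consequence.

For (c) pick any $\Fp\nmid N$. The automorphism group is finite and normalised by~$G_E$. By (a) any automorphism $\zeta$ therefore commutes with an open subgroup of $\SL_r(A_\Fp)$, so it acts on $T_\Fp(\phi)$ by a scalar. Since the natural map $\End(\phi_{\bar E})\otimes_AA_\Fp\to\End(T_\Fp(\phi))$ is injective, it follows that $\zeta\in F$. Being a root of unity, it lies in~$\BF_q^\times$.
\end{Proof}

\section{Degeneration at the boundary}
\label{Sec:Deg}

We fix the level $N$ and a prime $\Fp\nmid N$, and we choose an element $a\in N\smallsetminus\Fp$. Let $r\ge2$, and consider a Drinfeld $A$-module $\psi$ of rank $r-1$ over a field $E\supset k$ such that $\psi[N]\subset E$.

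Set $L:=E((u))$ and $z:=u^{-1}$, and view $\bar L$ as an $A$-module via~$\psi$. For any non-zero $b\in A$ the element $\psi_b(z)$ has a pole of order $|A/bA|^{r-1}$. Thus the submodule $\psi_A(z)$ generated by $z$ is free of rank~$1$, and its intersection with any bounded set is finite. The same holds for
$$\Lambda\ :=\ \psi_{aA}(z)\ \subset\ L.$$
As $\psi$ has good reduction over~$L$, we can apply Tate uniformisation \cite[Prop.\,7.2]{Drinfeld} to the lattice~$\Lambda$. It says that
$$e_\Lambda(x)\ :=\ x\cdot\!\!\prod_{\lambda\in\Lambda\smallsetminus\{0\}}\!\!\Bigl(1-\frac{x}{\lambda}\Bigr)$$
is an entire additive function with coefficients in~$L$, and that there is a Drinfeld $A$-module $\phi$ of rank $r$ over $L$ with $\phi_b\circ e_\Lambda=e_\Lambda\circ\psi_b$ for all $b\in A$. In particular $e_\Lambda$ induces a $G_L$-equivariant isomorphism of $A$-modules from $\bar L/\Lambda$ to the module of $\bar L$-valued points of~$\phi$.

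\begin{Lem}\label{NTors}
We have $\phi[N]\subset L$.
\end{Lem}

\begin{Proof}
Since $a\in N$, the fractional ideal $aN^{-1}$ is contained in~$A$. As $\psi_A(z)$ is torsion free, the sum $\psi[N]+\psi_{aN^{-1}}(z)\subset L$ is direct. Its quotient by $\Lambda$ is isomorphic to $\psi[N]\oplus aN^{-1}/aA$, which is annihilated by $N$ and has order $|A/N|^r$. Its image under $e_\Lambda$ is therefore all of $\phi[N]$.
\end{Proof}

To see that the $\Fp$-torsion ramifies, we first show that $z$ cannot be divided in any unramified extension.

\begin{Lem}\label{Indivisible}
Consider a finite extension $E'/E$ and an element $x\in E'((u))$. Suppose that $\psi_b(x)=\psi_c(z)$ for some $b,c\in A$ with $b\not=0$. Then $b$ divides~$c$.
\end{Lem}

\begin{Proof}
Define an $E'$-linear projection of $E'((u))$ by
$$\pi\Bigl(\sum_n\xi_nu^n\Bigr)\ :=\ \sum_{j\ge0}\xi_{-p^j}\,z^{p^j}.$$
An integer $n$ has the form $-p^j$ with $j\ge0$ if and only if $pn$ does. Thus $\pi$ commutes with the $p$-th power map, and hence with $\psi_b$ and~$\psi_c$. It also fixes~$z$. Writing $\pi(x)=f(z)$ for an additive polynomial $f$ over~$E'$, we deduce that $\psi_b(f(z))=\psi_c(z)$. Since $z$ is transcendental over~$E'$, this means that $\psi_b\circ f=\psi_c$. It follows that
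$$\psi_b\circ f\circ\psi_b\ =\ \psi_c\circ\psi_b\ =\ \psi_b\circ\psi_c.$$
The ring of additive polynomials has no zero divisors, so $f\circ\psi_b=\psi_c$. Therefore $c$ annihilates $\psi[bA]\cong(A/bA)^{r-1}$. As $r\ge2$, this shows that $c\in bA$.
\end{Proof}

\begin{Lem}\label{PTors}
\begin{itemize}
\item[(a)] We have $\Ker(\rho_{\phi,\Fp})\subset\Ker((\rho_{\psi,\Fp})_L)$.
\item[(b)] The group $\rho_{\phi,\Fp}(I_L)$ contains a non-trivial $p$-element.
\end{itemize}
\end{Lem}

\begin{Proof}
Let $B$ be the set of all $x\in\bar L$ with $\psi_b(x)\in\Lambda$ for all $b\in\Fp$. Then $e_\Lambda$ identifies $B/\Lambda$ with $\phi[\Fp]$. As $\Lambda$ is torsion free, the submodule $\psi[\Fp]\subset B$ injects into $B/\Lambda$, which proves~(a).

Since $\Lambda\subset L$, for all $\sigma\in G_L$ and $x\in B$ we have $\sigma(x)-x\in\psi[\Fp]$. Also, $I_L$ acts trivially on $\psi[\Fp]\subset\bar E$. Any $\sigma\in I_L$ therefore satisfies $(\sigma-1)^2=0$ on $B/\Lambda$ and acts with order dividing~$p$. So for (b) it remains to show that $I_L$ acts non-trivially.

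Because $\phi[\Fp]$ is larger than $\psi[\Fp]$, we can pick an element $x\in B$ outside $\psi[\Fp]+\Lambda$. The $A$-linear map $\Fp\to\Lambda\cong aA$, $b\mapsto\psi_b(x)$ is multiplication by some $\eta\in a\Fp^{-1}$. In other words we have
$$\psi_b(x)\ =\ \psi_{b\eta}(z)\qquad\text{for all }b\in\Fp.$$
We claim that $\eta\notin A$. Otherwise $\eta$ would lie in $A\cap a\Fp^{-1}$, which equals $aA$ because $a\notin\Fp$. Then $\psi_\eta(z)\in\Lambda$ and $x-\psi_\eta(z)\in\psi[\Fp]$, contrary to the choice of~$x$.

Now suppose that $I_L$ acts trivially on $B/\Lambda$. Then for all $\sigma\in I_L$ we have $\sigma(x)-x\in\psi[\Fp]\cap\Lambda=0$. Fix any non-zero $b\in\Fp$. The polynomial $\psi_b$ is separable, so $x$ is separable over~$L$. Being fixed by~$I_L$, it lies in $E'((u))$ for a finite separable extension $E'/E$. Lemma \ref{Indivisible} now shows that $b$ divides $b\eta$ in~$A$, contradicting the claim.
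\end{Proof}

\begin{Prop}\label{Depth}
For any generic Drinfeld module $\phi$ of rank $r\ge1$ and level $N$ and any prime $\Fp\nmid N$ we have
$$\wdp(\rho_{\phi,\Fp})\ =\ \ed(\rho_{\phi,\Fp})\ =\ r-1.$$
\end{Prop}

\begin{Proof}
The base field has transcendence degree $r-1$ over~$k$. By Theorem \ref{Bound} it thus suffices to prove that the wild depth is $\ge r-1$. We use induction on~$r$, the case $r=1$ being trivial.

For $r\ge2$ take a generic Drinfeld module $\psi$ of rank $r-1$ and level~$N$, defined over a field~$E$. Let $\phi$ for the moment denote the Drinfeld module over $L=E((u))$ constructed from it above. We apply Proposition \ref{Step} to $\rho^\flat:=\rho_{\psi,\Fp}$ and $\rho:=\rho_{\phi,\Fp}$. Its assumptions (a) and (c) hold by Lemma \ref{PTors}, and (b) holds by Proposition \ref{Monodromy} (b) and Lemma \ref{Op} (c). With the induction hypothesis we obtain $\wdp(\rho_{\phi,\Fp})\ge r-1$.

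By Lemma \ref{NTors} we can endow $\phi$ with a full level $N$ structure over~$L$. By (M1) this determines a morphism $\Spec L\to M^r_{K(N)}$ over~$k$. Let $y$ be its image point and $\phi_y$ the fiber of the universal family over the residue field $k(y)$. Then $\phi$ is the base change of $\phi_y$ to~$L$, so Theorem \ref{Bound} and Proposition \ref{Func} (a) imply that
$$\trdeg_kk(y)\ \ge\ \ed(\rho_{\phi_y,\Fp})\ \ge\ \wdp(\rho_{\phi_y,\Fp})\ \ge\ \wdp(\rho_{\phi,\Fp})\ \ge\ r-1.$$
As $M^r_{K(N)}$ has dimension $r-1$, the point $y$ must be the generic point of a component, and the desired inequality holds for this component.

Finally, since $M^r_{A,K(N)}$ is integral, the group $\Aut(k/F)$ permutes the components of $M^r_{K(N)}$ transitively. The resulting isomorphisms between their function fields map $k$ to itself and preserve the universal family, which is defined over~$F$. They therefore carry wild chains to wild chains, and the inequality follows for all components.
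\end{Proof}

\section{Incompressibility of congruence covers}
\label{Sec:Inc}

We view $\GL_r(A_\Fp)$ as a direct factor of $\GL_r(\hat A)$. For any open subgroups $K'<K$, the projection $M^r_{K'}\to M^r_K$ maps each component finitely and separably onto a component, by (M2).

\begin{Thm}\label{Main}
Let $r\ge2$, and consider open subgroups $K'<K<\GL_r(\hat A)$ and a prime $\Fp$ of $A$ such that
$$\GL_r(A_\Fp)\subset K\qquad\text{and}\qquad\SL_r(A_\Fp)\not\subset K'.$$
Let $X'$ be any component of $M^r_{K'}$ and $X$ its image in $M^r_K$. Then:
\begin{itemize}
\item[(a)] The cover $X'\to X$ is incompressible, that is, we have $\ed(\rho_{X'/X})=r-1$.
\item[(b)] More generally, we have $\ed((\rho_{X'/X})_L)=r-1$ for every $p'$-extension $L$ of $k(X)$, and in particular for every extension by radicals.
\end{itemize}
\end{Thm}

\begin{Proof}
It is enough to prove (b). Since $\trdeg_kL=r-1$, only the lower bound is in question.

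Choose a level $N$ prime to $\Fp$ such that, writing $K(N)=\GL_r(A_\Fp)\times K(N)^\Fp$, the second factor is contained in~$K'$. Then $K(N)\subset K$. Choose a component of $M^r_{K(N)}$ above~$X$, and let $E$, $\phi$, $\mu$, $\hat\rho$ be as in Section \ref{Sec:Mon}. Then $E$ is a finite extension of $k(X)$. We will study the representation $\tau:=(\rho_{X'/X})_E$.

Let $Z:=K\cap\BF_q^\times$ be the group of constant scalar matrices in~$K$. By (M2) and Proposition \ref{Monodromy} (c), the map $\kappa\mapsto(\phi,\mu\kappa K')$ identifies $K/ZK'$ with the fiber of $M^r_{K'}\to M^r_K$ over the $\bar E$-valued point $(\phi,\mu K)$. The group $G_E$ acts on it by left multiplication through~$\hat\rho$. The representation $\tau$ is the action on the non-empty invariant subset $T\subset K/ZK'$ of points that lie on~$X'$.

Set $S:=\SL_r(A_\Fp)$. By Proposition \ref{Monodromy} (a) the image of $\hat\rho$ is the product of $S$ with a subgroup of $K(N)^\Fp$. As $K(N)^\Fp$ is normal in $K$ and contained in~$K'$, it acts trivially on~$T$. Thus $G_E$ acts on $T$ through its quotient~$S$. Let $S_0\triangleleft S$ be the kernel of this action.

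We claim that $S_0\not=S$. Otherwise $S$ would lie in a $K$-conjugate of $ZK'$, and being normal in~$K$, it would lie in $ZK'$. But $S$ is generated by elementary matrices, which have order~$p$, whereas the order of the group $ZK'/K'$ is prime to~$p$. So $S$ would lie in~$K'$, contrary to the assumption.

\medskip
Suppose first that $r=2$. By the claim some elementary matrix acts non-trivially on~$T$, so the image of $\rho_{X'/X}$ contains a non-trivial $p$-element. As $L$ is a $p'$-extension, the representation $(\rho_{X'/X})_L$ is therefore non-trivial. It thus does not descend to the algebraically closed field~$k$, and its essential dimension is $\ge1$.

\medskip
Now suppose that $r\ge3$. Then every elementary matrix is a commutator, so $S$ is perfect. Also, every proper normal subgroup of $\SL_r(\BF_\Fp)$ is central. If $S_0$ surjected to $\SL_r(\BF_\Fp)$, the group $S/S_0$ would be a quotient of the kernel of $S\to\SL_r(\BF_\Fp)$, which is a pro-$p$-group. It would then be a non-trivial perfect finite $p$-group, which is impossible. Thus the image of $S_0$ in $\SL_r(\BF_\Fp)$ is central.

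For the composite $\bar\rho\colon G_E\to\PSL_r(\BF_\Fp)$ of $\rho_{\phi,\Fp}$ with the projection, this means that $\Ker(\tau)\subset\Ker(\bar\rho)$. Applying Theorem \ref{Bound}, then parts (b), (a), (c), (d) of Proposition \ref{Func} in this order, and finally Proposition \ref{Depth}, we conclude that
\begin{align*}
\ed((\rho_{X'/X})_L)\ &\ge\ \wdp((\rho_{X'/X})_L)\ =\ \wdp(\rho_{X'/X})\\
&\ge\ \wdp(\tau)\ \ge\ \wdp(\bar\rho)\ =\ \wdp(\rho_{\phi,\Fp})\ =\ r-1.
\end{align*}
This finishes the proof.
\end{Proof}

For example, take $K=\GL_r(\hat A)$ and let $K'$ be the stabiliser of a line in $\BF_\Fp^r$. Then the theorem says that the modular equation for cyclic $\Fp$-isogenies in rank $r$ cannot be transformed into an equation with fewer than $r-1$ parameters, even with the help of radicals. Note that in characteristic $p$ the solutions of Artin--Schreier equations are not counted as radicals.

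\begin{Rem}\label{OldPrimes}
\rm The hypothesis of Theorem \ref{Main} cannot simply be dropped. For $K=K(N)$ and $K'=K(N^2)$ the cover is Galois with an elementary abelian $p$-group. It is therefore generically given by an equation $y^{p^m}-y=f$ and has essential dimension~$1$. For $K'=K(N^n)$ with larger $n$ the Galois group is still a $p$-group, so the wild depth is $\le1$ and our method says nothing more. We do not know whether these covers become incompressible for large~$n$. This question has the same nature as Ledet's conjecture \cite{Ledet} that $\BZ/p^n\BZ$ has essential dimension $n$ in characteristic~$p$.
\end{Rem}

\section{Finite groups}
\label{Sec:Fin}

In this section $k$ is again an arbitrary algebraically closed field of characteristic~$p$. The \emph{essential dimension} $\ed(G)$ of a finite group $G$ is the maximum of $\ed(\rho)$ over all representations with values in~$G$. Consider any faithful finite dimensional $k$-linear representation $W$ of~$G$, and let $E_W$ be the quotient field of its symmetric algebra. The Galois extension $E_W/E_W^G$ defines a representation $\rho_W$ over $E_W^G$, and by \cite[\S6]{BeF} we have $\ed(G)=\ed(\rho_W)$.

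The wild depth of $\rho_W$ can be bounded in purely group theoretic terms. The sequences that occur are a variant of the radical $p$-chains of modular representation theory \cite{Dade}.

\begin{Thm}\label{Groups}
Consider non-trivial $p$-subgroups $P_1,\ldots,P_n$ of~$G$, and let $D_i$ denote the intersection of the normalisers of $P_1,\ldots,P_i$. Suppose that for all $1\le i<n$ we have
$$P_{i+1}\subset D_i\qquad\text{and}\qquad P_{i+1}\not\subset O_p(D_i).$$
Then $\ed(G)\ge\wdp(\rho_W)\ge n$.
\end{Thm}

\begin{Proof}
Set $D_0:=G$, and order each $\BZ^i$ lexicographically. Starting from the trivial filtration for $i=0$, we construct finite decreasing $D_i$-invariant filtrations of $W$ indexed by~$\BZ^i$. Given the one for $i-1$, the group $P_i\subset D_{i-1}$ acts on each graded piece~$V$. We refine the filtration by the subspaces $J^mV$ for all $m\ge0$, where $J$ is the augmentation ideal of $k[P_i]$, which is nilpotent. The result is $D_i$-invariant, and $P_i$ acts trivially on its graded pieces.

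Choose a basis $x_1,\ldots,x_d$ of $W$ that is adapted to the last filtration, and hence to all of them. Let $v_i$ be the monomial valuation on $E_W=k(x_1,\ldots,x_d)$ with values in $\BZ^i$ which assigns to each $x_j$ its index in the $i$-th filtration. Then $v_i$ is obtained from $v_{i+1}$ by dropping the last coordinate, so the valuation rings form a decreasing chain.

For any $g\in D_i$ we have $v_i(gx_j)=v_i(x_j)$ for all~$j$, and hence $v_i(gf)\ge v_i(f)$ for all polynomials~$f$. Applying this to $g^{-1}$ as well, we see that $g$ preserves~$v_i$. For $g\in P_i$ we even have $v_i(gx_j-x_j)>v_i(x_j)$ for all~$j$. This implies that $v_i(gf-f)>v_i(f)$ for all non-zero polynomials~$f$, and therefore for all $f\in E_W^\times$. Thus the decomposition group of $v_i$ contains~$D_i$, and its inertia group contains~$P_i$.

By (V4) and the first part of Lemma \ref{Op} (a), any extension of these valuation rings to a chain in the algebraic closure is a wild chain of length $n$ for~$\rho_W$. The remaining inequality is Theorem \ref{Bound}.
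\end{Proof}

\begin{Thm}\label{GLr2}
In characteristic $2$ we have $\ed(\GL_r(\BF_2))=r-1$ for all $r\ge2$.
\end{Thm}

\begin{Proof}
For each $1\le i\le r-1$ let $P_i$ be the group of upper triangular unipotent matrices that differ from the identity only in the $i$-th row. The subgroup $H_i\cong\GL_{r-i}(\BF_2)$ in the lower right corner normalises $P_1,\ldots,P_i$. For $i<r-1$ it contains $P_{i+1}$, and by Lemma \ref{Op} (a) and (c) it meets $O_2(D_i)$ trivially. Theorem \ref{Groups} thus gives the lower bound.

For the upper bound take the standard representation~$W$. As the group contains no scalar other than~$1$, it acts faithfully on the invariant subfield $k(x_1/x_r,\ldots,x_{r-1}/x_r)$ of~$E_W$. Hence $\rho_W$ descends to the field of invariants therein, which has transcendence degree $r-1$.
\end{Proof}

\begin{Rem}\label{Local}
\rm The essential dimension of $\rho$ \emph{at a prime $\ell$} is the minimum of $\ed(\rho_L)$ over all finite extensions $L$ of degree prime to~$\ell$. Suppose that $p=2$ and $r\ge2$ and that $\rho$ takes values in $\GL_r(\BF_2)$. Then this number is $\le\lfloor r/2\rfloor$ for every~$\ell$. For $\ell=2$ this follows from \cite{RV}. For odd~$\ell$, let $e\ge2$ be the order of $2$ modulo~$\ell$. Comparing orders shows that the subgroup $\GL_{\lfloor r/e\rfloor}(\BF_{2^e})$ contains a Sylow $\ell$-subgroup, which therefore has a faithful representation over $k$ of dimension $\lfloor r/e\rfloor$.

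Thus for $r\ge3$ and a prime $\Fp\nmid N$ with residue field~$\BF_2$, the components of the cover $M^r_{K(N\Fp)}\to M^r_{K(N)}$ are compressible at every prime. By Theorem \ref{Main} they are incompressible all the same.
\end{Rem}

\end{document}
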